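# Canonical decompositions of graphs of bounded shrubdepth by merging near-twins

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ohlmann, Pilipczuk, Przybyszewski and Toruńczyk used stability theory to prove that graphs from any class of bounded shrubdepth can be encoded in structures of bounded treedepth, in an isomorphism-invariant way and in quadratic time. We give a short combinatorial proof. The encoding repeatedly merges vertices with almost equal neighborhoods, and records where a weighted majority vote on adjacency changes from one round to the next. The algorithm is uniform, so it also gives a single quadratic-time fixed-parameter isomorphism test for the rankdepth and SC-depth parameterizations.

## 1 Introduction

*Shrubdepth* [11] measures how well dense graphs can be described by shallow trees. A class has bounded shrubdepth if, for some $d$ and $m$, each of its graphs has a *$(d,m)$-model*. This is a tree of depth $d$ whose leaves are the vertices, each carrying one of $m$ labels, such that the adjacency of two vertices is determined by their labels and their lowest common ancestor. A graph may have many unrelated models, which makes them hard to use for isomorphism testing.

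The goal of this paper is to give an elementary proof of the following result of Ohlmann, Pilipczuk, Przybyszewski and Toruńczyk [15, Theorem 2], which replaces models by a canonical object.

**Theorem 1.** *For every graph class $\mathscr C$ of bounded shrubdepth there are a class $\mathscr D$ of binary structures of bounded treedepth and a mapping $\mathcal A\colon\mathscr C\to\mathscr D$ with the following properties.*

- *The domain of $\mathcal A(G)$ contains $V(G)$, and every isomorphism between $G,G'\in\mathscr C$ extends to an isomorphism between $\mathcal A(G)$ and $\mathcal A(G')$.*
- *If $G\in\mathscr C$ has $n$ vertices, then $\mathcal A(G)$ has $O(n)$ elements and is computable in time $O(n^2)$.*
- *One simple first-order interpretation $\mathsf I$ satisfies $\mathsf I(\mathcal A(G))=G$ for all $G\in\mathscr C$.*

The proof in [15] works from the root of a model downwards. It shows that the top level can be defined by formulas with parameters, using a theorem of Bonnet et al. [2], closure of bounded shrubdepth under transductions, and finiteness of the set of forbidden induced subgraphs [11]. The Finitary Substitute Lemma, derived from the theory of forking, then leaves boundedly many choices for that level. The running time comes from cliquewidth approximation [7] and query evaluation on trees [13].

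**Our approach.** We work from the leaves upwards, and never have a choice to make. Starting from the partition into singletons, we repeat the following step $d$ times:

> Link two vertices if their neighborhoods differ on at most $2m$ of the current parts, and let the connected components be the new parts.

At most $m$ parts remain at the end. Every two parts of the same level get a *default adjacency* by a weighted majority vote. The structure $\mathcal A(G)$ is the forest of all parts, in which a pair is marked when its default differs from that of its parents. Invariance and the interpretation are immediate. The only real task is to bound the treedepth, and this takes a few counting arguments.

None of the tools of [15] listed above is needed. Beyond basic properties of treedepth, the proof of Theorem 1 imports only a textbook data structure for strings, which brings the running time from cubic to quadratic.

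Given $d$ and $m$, our algorithm runs in time $O(dm\cdot n^2)$. This yields a uniform version of the isomorphism test of [15, Theorem 3].

**Theorem 2.** *There are a computable function $g$ and an algorithm that, given only two $n$-vertex graphs, decides whether they are isomorphic, and takes time $g(d,m)\cdot n^2$ whenever they have $(d,m)$-models.*

The graphs of rankdepth at most $r$ form a class of bounded shrubdepth [4], and so do the graphs of SC-depth at most $r$ [11]. Hence Theorem 2 is a uniform fixed-parameter algorithm for both parameters, which was left open in [15].

**Related work.** Near-twins were used for sparsification by Gajarský et al. [9]. The work closest to our construction is that of Gajarský and McCarty [10]. To sparsify interpretations of classes of tree rank $2$, they take the components of the near-twin graph and complement the almost complete pairs of large components. Our first round is of this kind, and Lemma 6 is an analogue of their lemma that vertices of one component are near-twins with a larger constant. The additions here are the iteration, with differences counted in parts, the weighted vote, and the analysis of the treedepth.

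Dreier, Gajarský and Pilipczuk [5] use near-twins to sparsify all classes of structurally bounded expansion in time $O(n^4)$, by a procedure that makes arbitrary choices. Describing a graph by nested parts with default adjacencies is familiar from signed tree models [1] and merge-width [6].

We do not reprove the Finitary Substitute Lemma or the results of [15] on games. For the Splitter game, a constructive proof was given by Fuchser, Mählmann and Siebertz [8].

## 2 Preliminaries

**Graphs.** Throughout, $G$ is a finite simple graph with vertex set $V$ of size $n\ge1$. We write $E(u,v)=1$ if $u$ and $v$ are adjacent and $E(u,v)=0$ otherwise, so $E(u,u)=0$. We put
$$\Delta(u,v)=\{w\in V : E(u,w)\neq E(v,w)\}.$$
For a partition $\mathcal P$ of $V$, the part containing $u$ is denoted $\mathcal P(u)$. A matching is *induced* if no edge of the graph joins endpoints of two different matching edges.

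**Structures and treedepth.** A structure is *binary* if its relations have arity at most $2$. Its treedepth is that of its Gaifman graph. A *simple interpretation* is given by a formula $\delta(x)$ selecting the vertices and a formula $\alpha(x,y)$ defining adjacency.

We use three standard facts about treedepth [14, Chapter 6]. Deleting a vertex lowers it by at most $1$. The treedepth of a disjoint union is the maximum of the treedepths. A path of treedepth at most $t$ has fewer than $2^t$ vertices.

**Shrubdepth.** For $d,m\ge1$, a *$(d,m)$-model* of $G$ consists of a labelling of $V$ with at most $m$ labels and a rooted tree whose leaf set is $V$, with all leaves at distance $d$ from the root. For distinct $u,v$, the value $E(u,v)$ must depend only on their labels and their lowest common ancestor $\operatorname{lca}(u,v)$. Requiring equal depths loses nothing, since edges incident to leaves can be subdivided. The *height* of a node $x$ is its distance to the leaves below it, and $V_x$ is the set of these leaves.

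**Cuts.** Fix a $(d,m)$-model of $G$. A *cut* is a pair $(X,Y)$, where $X$ is the union of the sets $V_y$ over some children $y$ of one node $x$, and $Y=V\setminus X$. We call $X$ and $Y$ the *sides*. An edge *crosses* the cut, and a set is *split* by it, if it meets both sides. The *type* of a vertex is its set of neighbors on the opposite side.

For $u\in X$ and $v\in Y$ we have $\operatorname{lca}(u,v)=\operatorname{lca}(x,v)$, which is one of at most $d$ nodes. So the type of $u$ is determined by its label, and the type of $v$ by its label and this node. Thus *at most $q:=dm$ types occur on each side*.

Cuts give a convenient way to bound treedepth.

**Lemma 3.** *Let $H$ be a graph and let $\rho\colon V(H)\to V$ map at most $b$ vertices to each element of $V$. Suppose that for every cut $(X,Y)$, every matching of $H$ between $\rho^{-1}(X)$ and $\rho^{-1}(Y)$ has at most $\nu$ edges. Then $H$ has treedepth at most $4\nu d+b$.*

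*Proof.* We show by induction on the height $h$ of a node $x$ that $H_x=H[\rho^{-1}(V_x)]$ has treedepth at most $4\nu h+b$. This is clear for $h=0$.

For $h>0$, take a maximal matching $M$ among the edges of $H_x$ whose endpoints are mapped below different children of $x$. Form a cut by selecting each child of $x$ independently with probability $1/2$. Each edge of $M$ has its endpoints mapped to opposite sides with probability $1/2$, so $|M|\le2\nu$. Deleting the at most $4\nu$ endpoints of $M$ leaves a disjoint union of subgraphs of the graphs $H_y$, for children $y$ of $x$. The induction hypothesis applies to each of them. ∎

## 3 Canonical partitions and default adjacencies

This section defines the two ingredients of the construction. The definitions refer only to $G$, $d$ and $m$, and make sense for every graph. In the lemmas we assume that $G$ has a $(d,m)$-model, which we fix for the analysis.

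### 3.1 Merging near-twins

We define partitions $\mathcal P_0,\dots,\mathcal P_d$ of $V$, writing $\|S\|_i$ for the number of parts of $\mathcal P_i$ that meet a set $S$. Let $\mathcal P_0$ be the partition into singletons. For $0\le i<d$, let $\Gamma_i$ be the graph on $V$ in which distinct $u,v$ are adjacent if
$$\|\Delta(u,v)\|_i\le 2m,$$
and let $\mathcal P_{i+1}$ be the partition into the connected components of $\Gamma_i$.

Each partition refines the next. This is trivial for $\mathcal P_0$. If $\mathcal P_i$ refines $\mathcal P_{i+1}$, then $\Gamma_i\subseteq\Gamma_{i+1}$, so $\mathcal P_{i+1}$ refines $\mathcal P_{i+2}$.

We say that the parts of $\mathcal P_i$ have *level* $i$, and treat parts of different levels as different objects even if they are equal as sets. For $A\in\mathcal P_i$ with $i<d$, the part $A^+\in\mathcal P_{i+1}$ containing $A$ is its *parent*, and $A$ is a *child* of $A^+$.

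**Lemma 4.** *The partition $\mathcal P_d$ has at most $m$ parts.*

*Proof.* We show by induction on $i$ that $\|V_x\|_i\le m$ for every node $x$ of height $i$. This is clear for $i=0$.

Let $x$ have height $i+1$, and let $u,v\in V_x$ have the same label. Let $y,z$ be the children of $x$ with $u\in V_y$ and $v\in V_z$. Every $w\notin V_y\cup V_z$ satisfies $\operatorname{lca}(u,w)=\operatorname{lca}(v,w)$, and hence $E(u,w)=E(v,w)$. So $\Delta(u,v)\subseteq V_y\cup V_z$, which by induction gives $\|\Delta(u,v)\|_i\le2m$. Thus $u$ and $v$ lie in one part of $\mathcal P_{i+1}$. As there are at most $m$ labels, $\|V_x\|_{i+1}\le m$. ∎

Next we show that the partitions nearly respect every cut. Define constants, depending only on $d$ and $m$, by
$$s_0=0,\qquad s_{i+1}=q^2(s_i+1)^{2m},\qquad s=s_d,\qquad K=2m\cdot2^{8sd+1}.$$
Note that $s_i\le s$ for all $i\le d$.

**Lemma 5.** *Every cut splits at most $s_i$ parts of $\mathcal P_i$, for $0\le i\le d$. Moreover, for $i<d$, every induced matching of $\Gamma_i$ consisting of crossing edges has at most $s_{i+1}$ edges.*

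*Proof.* Fix a cut $(X,Y)$. No singleton is split. We assume the first assertion for some $i<d$, and prove the second for $i$ and the first for $i+1$.

To a crossing edge $uv$ of $\Gamma_i$, with $u\in X$ and $v\in Y$, assign a *profile* consisting of

- the types of $u$ and $v$, and
- the set of split parts of $\mathcal P_i$ that meet $\Delta(u,v)\cap X$.

The latter set has at most $2m$ elements, so there are at most $s_{i+1}$ profiles.

Let $uv$ and $u'v'$ have the same profile, and put
$$S=\Delta(u,v)\cap X,\qquad S'=\Delta(u',v')\cap X,\qquad R=\Delta(u,v)\cap Y.$$
By symmetry, assume $\|S'\|_i\le\|S\|_i$. The vertices $v,v'$ have the same neighbors in $X$, and $u,u'$ have the same neighbors in $Y$. Therefore $\Delta(u',v)=S'\cup R$. A part that meets both $R$ and $X$ is split, so it meets $S$ if and only if it meets $S'$. Consequently,
$$\|\Delta(u',v)\|_i=\|S'\cup R\|_i\le\|S\cup R\|_i\le2m,$$
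and $u'v$ is an edge of $\Gamma_i$. So the crossing edges of an induced matching have distinct profiles, which proves the second assertion.

Every split part of $\mathcal P_{i+1}$ is a component of $\Gamma_i$ containing a crossing edge. Edges from different components form an induced matching, so at most $s_{i+1}$ parts of $\mathcal P_{i+1}$ are split. ∎

**Lemma 6.** *If $u$ and $v$ lie in one part of $\mathcal P_{i+1}$, then $\|\Delta(u,v)\|_i\le K$.*

*Proof.* Let $\Pi$ be a shortest path from $u$ to $v$ in $\Gamma_i$; it is an induced path. Taking every second edge of a matching in $\Pi$, in the order along $\Pi$, gives an induced matching of $\Gamma_i$. So by Lemma 5, a matching in $\Pi$ has at most $2s$ edges crossing any given cut. By Lemma 3, with $\rho$ the inclusion map, $\Pi$ has treedepth at most $8sd+1$, and hence fewer than $2^{8sd+1}$ vertices.

Finally, $\Delta(u,v)$ is contained in the union of the sets $\Delta(w,w')$ over the edges $ww'$ of $\Pi$, and each of these meets at most $2m$ parts of $\mathcal P_i$. ∎

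### 3.2 Weighted majority

We now define a *default* $\operatorname{val}(C,D)\in\{0,1\}$ for every two parts $C,D$ of the same level, possibly equal. On level $0$, put $\operatorname{val}(\{u\},\{v\})=E(u,v)$.

On higher levels we take a vote in which no child has much influence. For $C\in\mathcal P_{i+1}$, give each $u\in C$ the weight $\lceil n/|\mathcal P_i(u)|\rceil$. A *random vertex of $C$* is drawn with probability proportional to its weight. Each child of $C$ has total weight between $n$ and $2n$, so:

$$\text{if $C$ has $t$ children, each contains the random vertex with probability at most }2/t.\tag{1}$$

For $C,D\in\mathcal P_{i+1}$, let $\operatorname{val}(C,D)=1$ if independent random vertices of $C$ and $D$ are adjacent with probability greater than $1/2$, and $\operatorname{val}(C,D)=0$ otherwise. On every level, $\operatorname{val}$ is symmetric, and

$$\operatorname{val}(C,D)=E(u,w)\quad\text{for some }u\in C,\ w\in D.\tag{2}$$

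For $i<d$ and $u\in V$, the *errors* of $u$ are the vertices for which the defaults of level $i+1$ give the wrong answer:
$$\operatorname{Err}_i(u)=\{w\in V: E(u,w)\ne\operatorname{val}(\mathcal P_{i+1}(u),\mathcal P_{i+1}(w))\}.$$

**Lemma 7.** *If $C\in\mathcal P_{i+1}$ has at least $8K$ children, then $\|\operatorname{Err}_i(u)\|_i\le4K$ for every $u\in C$.*

*Proof.* Let $W\subseteq\operatorname{Err}_i(u)$ contain exactly one vertex from each part of $\mathcal P_i$ that meets $\operatorname{Err}_i(u)$. Let $u'$ be a random vertex of $C$.

Fix $w\in W$, and let $w'$ be an independent random vertex of $D=\mathcal P_{i+1}(w)$. With probability at least $1/2$ we have $E(u',w')=\operatorname{val}(C,D)\ne E(u,w)$. When this happens,
$$w\in\Delta(u,u')\qquad\text{or}\qquad u'\in\Delta(w,w'),$$
since otherwise $E(u,w)=E(u',w)=E(u',w')$. For every value of $w'$, the set $\Delta(w,w')$ meets at most $K$ children of $C$, by Lemma 6. So by (1), the second alternative has probability at most $K\cdot 2/(8K)=1/4$. Hence $w\in\Delta(u,u')$ with probability at least $1/4$.

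Summing over $w\in W$, the expected size of $W\cap\Delta(u,u')$ is at least $|W|/4$. By Lemma 6, this size never exceeds $K$. Thus $|W|\le4K$. ∎

## 4 Encoding and canonizing graphs of bounded shrubdepth

We prove Theorem 1 in Section 4.1 and derive Theorem 2 in Section 4.2.

### 4.1 The canonical structure

Fix $d$ and $m$ such that all graphs in $\mathscr C$ have $(d,m)$-models.

**The construction.** The elements of $\mathcal A(G)$ are the parts of levels $0,\dots,d$, where the part $\{u\}$ of level $0$ is identified with the vertex $u$. There are two binary relations.

- $\mathsf{Parent}$ consists of the pairs $(A,A^+)$.
- $\mathsf{Mark}$ consists of the pairs $(A,B)$ of the same level $i<d$ with $\operatorname{val}(A,B)\ne\operatorname{val}(A^+,B^+)$, and the pairs $(A,B)$ of level $d$ with $\operatorname{val}(A,B)=1$.

The relation $\mathsf{Mark}$ is symmetric and may have loops. We call its pairs *marked*.

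The structure has at most $(d+1)n$ elements. An isomorphism between two graphs preserves the partitions, the weights and the defaults, so it extends to an isomorphism between their structures. Three properties remain to be checked.

**Recovering the graph.**

**Claim 8.** *There is a simple interpretation $\mathsf I$, depending only on $d$, with $\mathsf I(\mathcal A(G))=G$ for every graph $G$.*

*Proof.* The vertices of $G$ are the elements without children. For vertices $u,v$, consider the bits $\operatorname{val}(\mathcal P_i(u),\mathcal P_i(v))$ for $i=0,\dots,d$, followed by a $0$. This sequence starts with $E(u,v)$ and changes exactly at the marked pairs. So $u$ and $v$ are adjacent if and only if an odd number of the $d+1$ pairs $(\mathcal P_i(u),\mathcal P_i(v))$ are marked. A first-order formula expresses this by following $\mathsf{Parent}$ for $d$ steps from $u$ and from $v$. ∎

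**The treedepth bound.** The main point is that few parts suffice to cover the marked pairs across a cut. Put $L=8qK(s+2q^2K)$.

**Claim 9.** *For every cut $(X,Y)$ and every $i<d$ there is a set $Z\subseteq\mathcal P_i$ of size at most $L$ such that every marked pair $(A,B)$ of level $i$ with $A\subseteq X$ and $B\subseteq Y$ has $A\in Z$ or $B\in Z$.*

*Proof.* Whenever $u,u'$ lie on the same side and in the same part of $\mathcal P_{i+1}$, call the intersection of $\Delta(u,u')$ with the opposite side a *conflict set*. It is determined by the side and the types of $u$ and $u'$, so there are at most $2q^2$ conflict sets. By Lemma 6, each meets at most $K$ parts of $\mathcal P_i$, and hence at most $K$ parts of $\mathcal P_{i+1}$.

Call a part of $\mathcal P_{i+1}$ *special* if it is split or meets a conflict set. By Lemma 5, at most $s+2q^2K$ parts are special. For each special part $C$, we put at most $8qK$ parts into $Z$, as follows.

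- If $C$ has fewer than $8K$ children, put in all of them.
- Otherwise, for each $u\in C$, put in every part of $\mathcal P_i$ that contains a vertex of $\operatorname{Err}_i(u)$ on the side opposite to $u$. For fixed $C$, the set of these vertices is determined by the side and the type of $u$. So at most $2q$ sets arise, and each meets at most $4K$ parts by Lemma 7.

Thus $|Z|\le L$. Now let $(A,B)$ be a marked pair as in the statement.

Suppose that neither $A^+$ nor $B^+$ is special. Then $A^+\subseteq X$ and $B^+\subseteq Y$. As neither meets a conflict set, all vertices of $A^+$ have the same neighbors in $B^+$, and all vertices of $B^+$ have the same neighbors in $A^+$. So $E$ is constant on $A^+\times B^+$. By (2), $\operatorname{val}(A,B)=\operatorname{val}(A^+,B^+)$, contradicting that the pair is marked.

By symmetry, we may therefore assume that $A^+$ is special. If it has fewer than $8K$ children, then $A\in Z$. Otherwise, (2) gives $u\in A$ and $w\in B$ with
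$$E(u,w)=\operatorname{val}(A,B)\ne\operatorname{val}(A^+,B^+).$$
Then $w\in\operatorname{Err}_i(u)$ and $w$ is on the side opposite to $u$, so $B\in Z$. ∎

**Claim 10.** *If $G$ has a $(d,m)$-model, then $\mathcal A(G)$ has treedepth at most $\tau(d,m):=4d(ds+m+dL)+d+1$.*

*Proof.* Map every part $A$ to an arbitrary vertex $\rho(A)\in A$. At most $d+1$ parts are mapped to each vertex. Fix a cut, and consider an edge of the Gaifman graph whose endpoints are mapped to opposite sides.

If it is a $\mathsf{Parent}$ edge, then the parent is split. If it is a $\mathsf{Mark}$ edge, then an endpoint is split, or the endpoints have level $d$, or Claim 9 applies. So all such edges are covered by

- the split parts, of which there are at most $ds$ by Lemma 5;
- the parts of level $d$, of which there are at most $m$ by Lemma 4;
- the $d$ sets given by Claim 9, each of size at most $L$.

A matching of such edges therefore has size at most $ds+m+dL$, and Lemma 3 gives the bound. ∎

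**Running time.** We work in the word RAM model and use *longest common extension* queries [12, Section 9.1]. A binary string can be preprocessed in linear time so that, given two positions, the length of the longest common prefix of the suffixes starting there is found in constant time. We apply this as in the classical algorithm for matching with few mismatches [12, Section 9.4].

**Claim 11.** *For every graph $G$, the structure $\mathcal A(G)$ can be computed from $G$, $d$ and $m$ in time $O(dm\cdot n^2)$.*

*Proof.* Suppose $\mathcal P_i$ is known. Order $V$ so that the parts of $\mathcal P_i$ are intervals, concatenate the rows of the adjacency matrix, and preprocess the resulting string of length $n^2$.

To test whether $\|\Delta(u,v)\|_i\le2m$, use a query to find the first column where the rows of $u$ and $v$ differ. Skip to the start of the next interval and repeat, until the rows end or $2m+1$ intervals with a difference have been found. This takes time $O(m)$ per pair. So we obtain $\Gamma_i$ and $\mathcal P_{i+1}$ in time $O(mn^2)$.

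One pass over $V\times V$ then computes, for all $C,D\in\mathcal P_{i+1}$, the sum of the products of weights over the adjacent pairs in $C\times D$. Comparing it with half the product of the total weights of $C$ and $D$ gives $\operatorname{val}(C,D)$. All integers involved are $O(n^4)$. The marks are read off in time $O(n^2)$ per level. ∎

Taking $\mathscr D=\{\mathcal A(G):G\in\mathscr C\}$, Claims 8, 10 and 11 complete the proof of Theorem 1. The bound $\tau(d,m)$ is triply exponential in $d$, but it plays no role in computing $\mathcal A(G)$.

### 4.2 A uniform isomorphism test

The *code* of a linearly ordered binary structure is the concatenation of the tables of its relations, written in that order. A *canonization* assigns a linear order to every structure so that isomorphic structures get equal codes.

As in [15], we canonize structures of bounded treedepth by the method of Bouland, Dawar and Kopczyński [3]. Quadratic time is enough for us, so the argument is short. It uses two known facts.

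- A connected graph of treedepth at most $t$ has at most $f(t)$ vertices whose deletion lowers its treedepth, for a computable function $f$ [3, Lemma 7].
- Whether an $N$-vertex graph has treedepth at most $t$ can be decided in time $2^{O(t^2)}N$ [16].

**Lemma 12.** *Binary structures of treedepth at most $t$ with $N$ elements can be canonized by one algorithm in time $O(N^2)$, where the constant depends computably on $t$ and the signature.*

*Proof.* We use induction on $t$; for $t=0$ the structure is empty.

Suppose first that the structure is connected. Using $O(N)$ treedepth tests, find the elements $r$ whose deletion lowers the treedepth. There is at least one, and there are at most $f(t)$. For each such $r$, delete it, and record its in-neighbors and out-neighbors in every binary relation by new unary predicates. Order the resulting structure by induction, and put $r$ first. Among the orders obtained, return one with the least code. The set of candidate codes depends only on the isomorphism type, so this is a canonization.

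In general, order each component as above, sort the components by their codes using radix sort, and concatenate the orders. Components with equal codes are isomorphic as ordered structures, so ties do not affect the final code.

Each component causes at most $f(t)$ recursive calls, and the squares of the component sizes sum to at most $N^2$. The time bound follows. ∎

*Proof of Theorem 2.* Given $G$, run the algorithm of Claim 11 with both parameters equal to $p$, for $p=1,2,\dots$, until the output has treedepth at most $\tau(p,p)$. If $G$ has a $(d,m)$-model, then it has a $(p,p)$-model for $p=\max(d,m)$. So by Claim 10 the search stops at this value at the latest. Canonize the output by Lemma 12, and restrict the order to $V$.

Isomorphic graphs stop at the same $p$ and give isomorphic structures, which receive equal codes. By Claim 8, their ordered adjacency matrices are then equal. Conversely, graphs with equal ordered adjacency matrices are isomorphic. We have thus canonized $G$ in time $g(d,m)\cdot n^2$ for a computable $g$, and it remains to compare the two matrices. ∎
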